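\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hc}{\mathcal H}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Manifolds of isospectral block matrices and Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hermitian block matrices with a fixed simple spectrum, whose nonzero off-diagonal blocks lie on the edges of a triangle-free graph. We determine all graphs and all block sizes for which these matrices form a smooth manifold for every spectrum. In each such case the smooth type does not depend on the spectrum. The minimal obstructions are two infinite series and four sporadic patterns, the largest of which has size $17$ and lies over the diagram $\widetilde E_8$. A connected triangle-free graph admits arbitrary block sizes exactly when it is a Dynkin diagram of type $A$, $D$, $E$ or a broom. We also show that the staircase patterns of Ayzenberg and Buchstaber are the only claw-free patterns whose isospectral spaces are all smooth.
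\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a simple graph with $n$ vertices and edge set $E$. Denote by $M_\Gamma$ the space of Hermitian $n\times n$ matrices whose off-diagonal entries vanish outside $E$. For $\lambda=(\lambda_1<\dots<\lambda_n)$ let $M_{\Gamma,\lambda}\subset M_\Gamma$ be the set of matrices with spectrum $\lambda$. The torus $T^n$ acts on it by conjugation. Near a diagonal matrix this set is a manifold of dimension $2|E|$.

We call $\Gamma$ \emph{smooth} if $M_{\Gamma,\lambda}$ is a smooth submanifold of dimension $2|E|$ for every simple $\lambda$. We call $\Gamma$ \emph{regular} if the map $A\mapsto\lambda(A)$ is a submersion at every $A\in M_\Gamma$ with simple spectrum. This map is proper over the open Weyl chamber. By Ehresmann's theorem, a regular graph is therefore smooth, and the equivariant diffeomorphism type of $M_{\Gamma,\lambda}$ is independent of $\lambda$.

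Ayzenberg and Buchstaber \cite{AB1} used the Toda flow to prove that the graphs $\Gamma_h$ of staircase matrices are regular. Here $h$ is a nondecreasing function with $h(i)\geqslant i$, and vertices $i<j$ are adjacent if $j\leqslant h(i)$. The real case goes back to \cite{To,dMP}. They asked whether all graphs behave in this way. Stars do \cite{AB2}, but cycles of length at least $4$ do not \cite{Ay}. The other assertion of their theorem, the vanishing of odd cohomology, fails for generic $\lambda$ for every graph other than the $\Gamma_h$ \cite{AS}. So smoothness is the part that can be extended.

We settle the smoothness question for block matrices over triangle-free graphs. Given a graph $Q$ and positive integers $d=(d_v)$, let $Q[d]$ be obtained by replacing each vertex $v$ with a clique of size $d_v$, and joining two cliques completely when the vertices are adjacent. Then $M_{Q[d]}$ consists of the block matrices of pattern $Q$ with block sizes $d_v$. If $Q$ is a spider, that is, a union of paths issuing from one vertex, we record $Q[d]$ by the size of the central block followed by the sizes along each leg. Put
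\begin{align*}
\Gamma_4&=(2\mid 1,1\mid 1,1\mid 1\mid 1), & \Gamma_6&=(2\mid 1,1\mid 1,1\mid 1,1),\\
\Gamma_7&=(2\mid 2,1,1\mid 2,1,1\mid 1), & \Gamma_8&=(3\mid 3,2,2,1,1\mid 2,1\mid 2).
\end{align*}

\begin{thm}\label{thmMain}
Let $Q$ be a triangle-free graph and $\Gamma=Q[d]$. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is smooth.
\item $\Gamma$ is regular.
\item $\Gamma$ has no induced subgraph isomorphic to a cycle of length at least $4$, to an affine diagram $\widetilde D_k$ with $k\geqslant5$, or to one of $\Gamma_4,\Gamma_6,\Gamma_7,\Gamma_8$.
\end{enumerate}
\end{thm}

No graph in this list contains another. The graphs $\Gamma_6,\Gamma_7,\Gamma_8$ lie over the diagrams $\widetilde E_6,\widetilde E_7,\widetilde E_8$. Their block sizes are the halves, rounded up, of the coordinates of the minimal imaginary root. Call a leg \emph{long} if it has at least two blocks, and call a spider with at most one long leg a \emph{broom}. The diagrams $A_k$ and $D_k$ are brooms.

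\begin{cor}\label{corADE}
Let $Q$ be connected and triangle-free. Then $Q[d]$ is smooth for all $d$ if and only if $Q$ is a broom or one of $E_6,E_7,E_8$.
\end{cor}

\begin{proof}
None of the diagrams underlying the list (3) has two vertices with the same closed neighborhood. Hence some $Q[d]$ contains a listed graph if and only if $Q$ contains its diagram. The connected triangle-free graphs avoiding these diagrams are the brooms and the spiders with leg lengths $(2,2,1)$, $(3,2,1)$, $(4,2,1)$.
\end{proof}

Block tridiagonal matrices have staircase form, so \cite{AB1} gives type $A$ in this corollary. Our method also applies to patterns with triangles. Theorem~\ref{thmCentre} produces a class of regular graphs that contains all $\Gamma_h$ and all stars, and is closed under disjoint unions and cones. In the opposite direction we prove the following.

\begin{thm}\label{thmClaw}
A graph without an induced claw $K_{1,3}$ is smooth if and only if it is isomorphic to some $\Gamma_h$.
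\end{thm}

We do not obtain a classification of arbitrary graphs. When the graph of blocks has triangles and claws, our results give only sufficient conditions and necessary conditions.

The linear criterion for regularity used below is the Hermitian form of the strong spectral property of \cite{BFH}. Lin, Oblak and \v Smigoc \cite{LOS} studied the graphs all of whose real matrices have that property, and found the trees among them. Their problem differs from ours, since they allow multiple eigenvalues and require nonzero entries on all edges. We use no flows. The main observation is that each staircase leg contributes a nilpotent operator to the resolvent.

\section{Critical pairs}

Let $M_\Gamma^\perp$ be the space of Hermitian matrices vanishing on the diagonal and on $E$. Suppose $A\in M_\Gamma$ has simple spectrum and orthonormal eigenvectors $v_k$. Then $\sum c_k\,d\lambda_k(B)=\Tr(XB)$ with $X=\sum c_kv_kv_k^*$. Thus the spectrum map fails to be a submersion at $A$ exactly when a nonzero $X\in M_\Gamma^\perp$ commutes with $A$. For induction we need a slightly wider notion.

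\begin{defin}
A pair $A\in M_\Gamma$, $0\neq X\in M_\Gamma^\perp$ is \emph{critical} if $X=\sum c_kv_kv_k^*$, where $c_k\in\R\setminus\{0\}$ and the $v_k$ are unit eigenvectors of $A$ with distinct eigenvalues $\lambda_k$. A graph is \emph{tame} if it has no critical pairs.
\end{defin}

Tame graphs are regular. The same criterion shows that their spaces of real symmetric isospectral matrices are manifolds whose smooth type is independent of the simple spectrum.

\begin{lem}\label{lemDelete}
\textup{(1)} A disjoint union of tame graphs is tame.

\textup{(2)} Let $(A,X)$ be critical, and let $C$ be a clique whose vertices have the same neighbors outside $C$. Suppose $w^*(z-A)^{-1}Xw=0$ for some nonzero $w\in\C^C$ and all large real $z$. Then $\Gamma-c$ is not tame for $c\in C$. If this holds for all $w\in\C^C$, then $\Gamma-C$ is not tame.
\end{lem}

\begin{proof}
(1) Take a summand on which some $v_k$ is nonzero. The nonzero projections of the $v_k$ to it are eigenvectors with distinct eigenvalues, so the diagonal blocks of $A$ and $X$ form a critical pair.

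(2) The identity $\sum c_k|v_k^*w|^2/(z-\lambda_k)=0$ gives $v_k\perp w$ for all $k$. The unitary group of $\C^C$ preserves $M_\Gamma$, so we may assume that $w$ is the coordinate vector of $c$. Deleting this row and column leaves a critical pair. The last assertion is proved in the same way.
\end{proof}

To detect singularities we use Friedland's theorem \cite{Fr}: only finitely many complex matrices have given off-diagonal entries and given eigenvalues. Projecting to the off-diagonal entries, we see that a submanifold contained in $M_{\Gamma,\lambda}$ has dimension at most $2|E|$. If it consists of real matrices, its dimension is at most $|E|$.

\begin{lem}\label{lemInduced}
An induced subgraph of a smooth graph is smooth.
\end{lem}

\begin{proof}
Let $\Gamma'=\Gamma-v$, and extend a simple spectrum $\lambda'$ to a simple spectrum $\lambda$. Then $M_{\Gamma',\lambda'}$ is open and closed in the fixed point set of the $v$-th coordinate circle acting on $M_{\Gamma,\lambda}$. So it is a submanifold whose components have dimension at least $2|E|-2\deg v=2|E(\Gamma')|$. Friedland's theorem gives equality.
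\end{proof}

Let $(A,X)$ be a critical pair in which $A$ has simple spectrum. Now let $k$ run over all eigenvalues, allowing $c_k=0$. The function $\sum c_k\lambda_k$ on $M_\Gamma$ has zero differential at $A$, and its second order term is
\begin{equation}\label{eqHess}
q(B)=\sum_{k<l}\frac{c_k-c_l}{\lambda_k-\lambda_l}\,|v_k^*Bv_l|^2.
\end{equation}
Let $K\subset M_\Gamma$ be the common kernel of the $d\lambda_k$. Let $r$ be the dimension of the space of matrices in $M_\Gamma^\perp$ commuting with $A$. Then $\dim K=2|E|+r$.

\begin{lem}\label{lemSing}
If $\Gamma$ is smooth, the tangent space $T_A$ of $M_{\Gamma,\lambda}$ has codimension $r$ in $K$, and $q$ vanishes on $T_A$. Moreover:
\begin{enumerate}
\item if $r=1$, then $q$ is not definite on any $2$-plane in $K$;
\item if $A$ is real, then $q$ vanishes on all purely imaginary matrices in $M_\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
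The function $\sum c_k\lambda_k$ is constant on $M_{\Gamma,\lambda}$, which gives the first assertion and (1). If $A$ is real, complex conjugation splits $T_A$ into real and imaginary parts. The real part is tangent to the submanifold of real points, so its dimension is at most $|E|$. Hence the imaginary part is the whole $|E|$-dimensional space of imaginary matrices in $M_\Gamma$.
\end{proof}

\section{Staircase legs}

\begin{defin}
A \emph{center} of $\Gamma$ is a nonempty clique $C$, together with a partition of the other vertices into sets called \emph{legs}, with no edges between distinct legs. Each leg must be of one of two kinds.
\begin{itemize}
\item A \emph{full} leg is an arbitrary graph completely joined to $C$.
\item A \emph{staircase} leg has vertices $1,\dots,\ell$ and a nondecreasing function $h$ on $\{0,\dots,\ell\}$ with $h(i)\geqslant i$. Vertices $i<j$ are adjacent if and only if $j\leqslant h(i)$. A vertex $j$ is adjacent to all of $C$ if $j\leqslant h(0)$, and to no vertex of $C$ otherwise.
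\end{itemize}
\end{defin}

\begin{thm}\label{thmCentre}
Let $C$ be a center of $\Gamma$, and let $\Gamma-C$ be tame. If $|C|=1$, or if at most one leg is not full, then $\Gamma$ is tame.
\end{thm}

\begin{ex}\label{exStair}
Taking for $C$ the first vertex of $\Gamma_h$, we see by induction that $\Gamma_h$ is tame. This recovers the smoothness theorem of \cite{AB1}. Any number of staircase graphs glued along their first vertices is tame, which includes the stars of \cite{AB2}. The cone over any tame graph is tame.
\end{ex}

Let $A\in M_\Gamma$ and $X\in M_\Gamma^\perp$ commute, and let $z$ be real and large. For a leg $L$ write $A_L=A_{LL}$ and put
\begin{gather*}
b_L=A_{CL},\qquad \xi_L=X_{LC},\qquad R_L=(z-A_L)^{-1},\qquad I_L=\im b_L\subset\C^C,\\
G_L=b_LR_Lb_L^*,\qquad \Theta_L=b_LR_L\xi_L,\qquad \Omega_L=\Theta_L^*,\qquad F=z-A_{CC}-\sum\nolimits_LG_L.
\end{gather*}
The matrices $R_L$ and $F$ are positive definite, so $\im G_L=I_L$. We always have $b_L\xi_L=0$, and $\Theta_L=0$ for a full leg. Since $X_{CC}=0$, the Schur complement formula gives
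\begin{equation}\label{eqTheta}
\bigl((z-A)^{-1}X\bigr)_{CC}=F^{-1}\Theta,\qquad \Theta=\sum\nolimits_L\Theta_L.
\end{equation}
The left side is Hermitian. Hence $\Theta$ is self-adjoint for the inner product $\langle a,a'\rangle=a^*F^{-1}a'$ on $\C^C$.

\begin{lem}\label{lemNil}
For a staircase leg write $X_{LL}=U+U^*$ with $U$ strictly lower triangular, and omit the index $L$. Then
\begin{equation}\label{eqU}
bU=0,\qquad [A_L,U]=\xi b,\qquad bRU=\Theta_L\,bR.
\end{equation}
In particular $\Theta_L$ is nilpotent, and $\Theta_L^jG=bRU^jb^*$.
\end{lem}

\begin{proof}
An entry $U_{ji}$ can be nonzero only if $j>h(i)$. As $h$ is nondecreasing, it follows that $bU=0$ and that $[A_L,U]$ is strictly lower triangular. The matrix $\xi b$ is strictly lower triangular as well. The equation $[A,X]_{LL}=0$ reads $[A_L,U+U^*]=\xi b-b^*\xi^*$, and its strictly lower part is $[A_L,U]=\xi b$. Therefore $RU-UR=R\xi bR$, which gives the third identity. Iterating it, we get $bRU^j=\Theta_L^jbR$ and $\Theta_L^{j+1}=bRU^j\xi$.
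\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCentre}]
Suppose $(A,X)$ is critical. Under either hypothesis $\Theta$ is nilpotent. It is also self-adjoint, so it vanishes. By \eqref{eqTheta} and Lemma~\ref{lemDelete}, the graph $\Gamma-C$ is not tame, a contradiction.
\end{proof}

A leg of a spider $Q[d]$ is a staircase leg. We call its blocks \emph{levels}, numbered from the center, and denote their sizes by $d_1,d_2,\dots$. The leg \emph{dominates} $(a_1,\dots,a_j)$ if it has at least $j$ levels and $d_i\geqslant a_i$ for $i\leqslant j$.

\begin{lem}\label{lemRank}
Let $L$ be a leg of a spider.
\begin{enumerate}
\item If $L$ does not dominate $(2,1,1)$, then $\Theta_LI_L=0$.
\item If $|C|\leqslant2$ or $L$ does not dominate $(3,2,2,1,1)$, then $\Theta_L^2I_L=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The nilpotent operator $\Theta_L$ preserves $I_L$, and $\dim I_L\leqslant\min(|C|,d_1)$. This covers the cases where $|C|$ or $d_1$ is too small. The matrix $U$ raises the level by at least $2$, so $U^jb^*=0$ if there are at most $2j$ levels. This covers the cases where the leg is too short.

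It remains to treat $d_j=1$ with $j\in\{2,3\}$ in (2). The block of $A_L$ between the levels $<j$ and the levels $\geqslant j$ has rank at most $1$, and hence so does the same block of $R_L$. Since $Ub^*$ takes values in the levels $\geqslant3$, the space $\Theta_LI_L=\im(bRUb^*)$ has dimension at most $1$. It is invariant under $\Theta_L$, so $\Theta_L$ kills it.
\end{proof}

Two long legs require more information. Suppose that all legs are staircase legs, and let $\iota_C,\iota_L$ be the coordinate inclusions. Put $\psi_L=\iota_LR_Lb_L^*$ and $\Psi=\iota_C+\sum\psi_L$. Then
\[
(z-A)\psi_L=\iota_Lb_L^*-\iota_CG_L,\qquad (z-A)\Psi=\iota_CF.
\]
Define
\begin{equation}\label{eqT}
T_{LL'}=\psi_L^*(z-A)X\psi_{L'}=Q_{LL'}-G_L\Omega_{L'},\qquad Q_{LL'}=b_LX_{LL'}R_{L'}b_{L'}^*.
\end{equation}
We have $T_{LL}=0$ by \eqref{eqU}, and $\psi_L^*(z-A)X\iota_C=0$. As $X$ commutes with $A$, we obtain
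\begin{equation}\label{eqSum}
T_{L'L}=T_{LL'}^*,\qquad \sum_{L'\neq L}T_{LL'}=\psi_L^*X(z-A)\Psi=\Theta_LF.
\end{equation}
Note also that $\im T_{LL'}\subset I_L$.

\begin{prop}\label{propThree}
Let $\Gamma$ have a center $C$ with two staircase legs $L_1,L_2$ and a third leg $S$ which is a full clique. Let $(A,X)$ be a critical pair with $\Theta_2I_2=0$ for all large $z$. Assume one of the following:
\[
\textup{(a) }\dim I_2\leqslant1;\qquad \textup{(b) }\Theta_1^2I_1=0\text{ for all large }z;\qquad \textup{(c) }|S|=1.
\]
Then $\Gamma-c$ is not tame for $c\in C$.
\end{prop}

\begin{proof}
By \eqref{eqTheta} and Lemma~\ref{lemDelete}, it suffices to find $w\neq0$, independent of $z$, with $\langle w,\Theta w\rangle=0$. Orthogonal complements and adjoints, written $\dagger$, refer to $\langle\cdot,\cdot\rangle$.

The operators $t_{LL'}=T_{LL'}F^{-1}$ satisfy $t_{L'L}=t_{LL'}^\dagger$ and $\sum_{L'}t_{LL'}=\Theta_L$. Since $\Theta_S=0$, we have $t:=t_{2S}=-t_{1S}$, and the image of $t$ lies in $I=I_1\cap I_2$. From $\Theta_2=t_{21}+t$ and $\Theta_1=t_{12}-t$ we get
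\begin{equation}\label{eqKey}
\Theta_1=N-t-t^\dagger,\qquad N=\Theta_2^\dagger.
\end{equation}
Here $N$ kills $I_2^\perp$ and takes values in $I_2^\perp$. On $I_2$ the forms defined by $\Theta$, $\Theta_1$ and $-(t+t^\dagger)$ coincide.

If $I_2=0$, then $\Theta=\Theta_1$ is nilpotent and self-adjoint, hence zero. If $I_2\neq0$ and $t\equiv0$, any nonzero $w\in I_2$ works. As $t$ is rational in $z$, we may now assume $t\neq0$ for all large $z$. In particular $I\neq0$. With respect to the decomposition $I\oplus(I_2\ominus I)\oplus I_2^\perp$, formula \eqref{eqKey} gives
\[
\Theta_1=\begin{pmatrix}H&a&u\\ a^\dagger&0&0\\ v&v'&0\end{pmatrix},\qquad H=H^\dagger.
\]
If $H=0$, any nonzero $w\in I$ works.

In case (a), $H$ is the scalar $\Tr\Theta_1=0$.

In case (b), the first block column of $\Theta_1^2$ vanishes:
\[
H^2+aa^\dagger+uv=0,\qquad a^\dagger H=0,\qquad vH+v'a^\dagger=0.
\]
The last two equations give $vH^2=0$. Multiplying the first by $H^2$ on the right gives $H^4=0$, so $H=0$.

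In case (c), the image of $t^\dagger=t_{S2}$ is spanned by the constant vector $s=b_S\neq0$. Thus $t=xs^\dagger$ with $0\neq x\in I_2$, and $x^\dagger N=0$. Put $\alpha=s^\dagger x$, $\beta=s^\dagger Nx$, $\gamma=s^\dagger Ns$. Since $\Theta_1$ is nilpotent and $N^2=0$, we have for all $y$
\[
1=\det(1-y\Theta_1)=\det\begin{pmatrix}1+y\alpha+y^2\beta& y\|s\|^2+y^2\gamma\\ y\|x\|^2&1+y\bar\alpha\end{pmatrix}.
\]
The coefficients of $y,y^2,y^3$ show in turn that $\re\alpha=0$, that $\beta$ is real, and that $\gamma\|x\|^2=\beta\bar\alpha$. Hence $\langle s,\Theta s\rangle=2\re\gamma-2\|s\|^2\re\alpha=0$, and we take $w=s$.
\end{proof}

\begin{proof}[Proof of \textup{(3)$\Rightarrow$(2)} in Theorem \ref{thmMain}]
We show that $\Gamma$ is tame, by induction on the number of vertices. The hypotheses pass to induced subgraphs, and by Lemma~\ref{lemDelete} we may assume that $Q$ is connected. A shortest cycle of $Q$ would be induced and of length at least $4$, so $Q$ is a tree. A tree with two vertices of degree at least $3$ contains some $\widetilde D_k$ with $k\geqslant5$. So $Q$ is a spider. Let $C$ be its central block, or an end block if $Q$ is a path.

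If $|C|=1$ or at most one leg is long, Theorem~\ref{thmCentre} applies. Otherwise, since $\Gamma_6$ and $\Gamma_4$ are excluded, there are exactly three legs: two long legs $L_1,L_2$ and a leg $S$ with one block. Since $\Gamma_7$ is excluded, we may assume that $L_2$ does not dominate $(2,1,1)$. By Lemma~\ref{lemRank}, $\Theta_2I_2=0$ for any critical pair.

If the first level of $L_2$ has size $1$, we are in case (a) of Proposition~\ref{propThree}. If $|S|=1$, we are in case (c). Otherwise the exclusion of $\Gamma_8$ and Lemma~\ref{lemRank}(2) put us in case (b). In all cases a critical pair would contradict the induction hypothesis.
\end{proof}

\section{Singular isospectral spaces}

We have (2)$\Rightarrow$(1) in Theorem~\ref{thmMain}. By Lemma~\ref{lemInduced}, it remains to show that no graph listed in (3) is smooth. For a cycle of length at least $4$ this is Ayzenberg's theorem \cite[Section 3]{Ay}: if the characteristic polynomial is a multiple of a Chebyshev polynomial, the isospectral space is not a homology manifold.

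\begin{prop}
The graph $\widetilde D_{k+1}$ is not smooth for $k\geqslant4$.
\end{prop}

\begin{proof}
Choose $\mu_1<\mu_2<-1$ and $1<\mu_3<\dots<\mu_k$, and put
\[
\varphi=\prod(z-\mu_j),\qquad s_j=\sgn(\mu_j)\sqrt{\mu_j^2-1}\,\big/\,|\varphi'(\mu_j)|.
\]
The sum of the $s_j$ tends to $-\infty$ when $\mu_1,\mu_2$ collide, and to $+\infty$ when $\mu_3,\mu_4$ collide. So we can arrange $\sum s_j=0$.

The eigenvalues and the squares $w_j$ of the first components of the unit eigenvectors are coordinates on the set of Jacobi matrices, subject to $w_j>0$ and $\sum w_j=1$; see \cite{Mo}. The squares $w_j'$ of the last components are proportional to $1/(w_j\varphi'(\mu_j)^2)$. Let $J$ be the Jacobi matrix with eigenvalues $\mu_j$ and with $w_j$ proportional to $s_j/(\mu_j+1)$. Then $w_j'$ is proportional to $s_j/(\mu_j-1)$. Hence $J_{11}=\sum w_j\mu_j=-1$ and $J_{kk}=\sum w_j'\mu_j=1$.

For fixed spectrum, $dJ_{11}$ and $dJ_{kk}$ are both nonzero multiples of the nonzero covector $\sum s_j\,d\log w_j$. So, up to scale, exactly one combination $\kappa\,dJ_{11}+\kappa'dJ_{kk}$ lies in the span of the $d\mu_j$, and $\kappa\kappa'\neq0$. Equivalently, up to scale there is exactly one nonzero real polynomial $X_0$ in $J$ whose tridiagonal part has the form $\diag(\kappa,0,\dots,0,\kappa')$.

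The graph $\widetilde D_{k+1}$ is the path on $k$ vertices with each end replaced by two leaves. Identify $e_1$ and $e_k$ with the normalized sums of these pairs of leaves, and let $f,f'$ be the normalized differences. Then
\[
A=J\oplus(-1)\oplus(1),\qquad X=X_0\oplus(-\kappa)\oplus(-\kappa')
\]
is a critical pair with simple spectrum and $r=1$.

The transposition of the first two leaves fixes $A$. Its $(-1)$-eigenspace in $M_\Gamma$ consists of the matrices $fy^*+yf^*$ with $y\in\R e_1+\C e_2$, and it lies in $K$. There $q=y^*Zy$ with $Z=(1+J)^{-1}(\kappa+X_0)$. The $(1,1)$ entry of $(1+J)Z$ gives $J_{12}Z_{21}=2\kappa\neq0$, so $q$ does not vanish on this eigenspace. The same holds at the other end. If the graph were smooth, $T_A$ would be invariant under both transpositions and would contain neither eigenspace. Its codimension in $K$ would then be at least $2$, contrary to Lemma~\ref{lemSing}.
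\end{proof}

\begin{prop}
The graphs $\Gamma_4,\Gamma_6,\Gamma_7$ are not smooth.
\end{prop}

\begin{proof}
Let $C=\{c_+,c_-\}$. The complement of $C$ contains $j$ isomorphic copies of a graph $L$, where $j=3$ for $\Gamma_6$ and $j=2$ otherwise. The discrete Fourier transform, which is real for $j=2$, identifies their span with $j$ copies of $\C^L$, called sectors. Consider a matrix which is block diagonal in the sectors. Its block on each copy of $L$ is the mean of the sector blocks, and its blocks between distinct copies vanish if the sector blocks are equal. We adjoin $c_+$ to one sector and $c_-$ to another, and put $\beta_+=1$, $\beta_-=2$.

\emph{The graph $\Gamma_6$.} Here $L=\{x,y\}$. In the basis $(c_\pm,x,y)$, with $\beta=\beta_\pm$, let
\[
A_\pm=\begin{pmatrix}\beta^2&\beta&0\\ \beta&0&1\\0&1&0\end{pmatrix},\qquad
X_\pm=\pm(\beta^{-2}A_\pm^2-A_\pm-1)=\pm\begin{pmatrix}0&0&\beta^{-1}\\0&\beta^{-2}&-1\\ \beta^{-1}&-1&\beta^{-2}-1\end{pmatrix}.
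\]
In the third sector let $A_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and let $X_0$ be the scalar matrix $-3/4$.

\emph{The graph $\Gamma_4$.} Here $L=\{s,x,y\}$. Let $A_\pm$ be the adjacency matrix of the path $s,c_\pm,x,y$ with weights $1,\beta,1$, where $\beta=\beta_\pm$. Let $X_\pm=\pm\beta^{-2}(1+\beta^2-A_\pm^2)$. Its tridiagonal part is $\pm\diag(1,0,0,1)$.

\emph{The graph $\Gamma_7$.} Here $L$ has levels $\{p_1,p_2\},\{p_3\},\{p_4\}$, and the remaining vertex $s$ is put in the sector of $c_+$. Both matrices $A_\pm$ have zero diagonal and weight $1$ on the path $p_1p_2p_3p_4$. In addition, $A_+$ has weight $1$ on $sc_+$ and $\sqrt2$ on $c_+p_2$, while $A_-$ has weight $\sqrt2$ on $c_-p_1$. The nonzero entries of the symmetric matrices $X_\pm$ are
\begin{align*}
X_+:&\quad p_1p_2=1,\quad p_3p_4=p_1p_4=-1,\quad c_+p_4=sp_3=\sqrt2,\quad sp_1=-\sqrt2;\\
X_-:&\quad p_3p_4=1,\quad p_1p_2=p_1p_4=-1,\quad c_-p_3=-\sqrt2.
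\end{align*}

In all three cases the direct sums satisfy $A\in M_\Gamma$, $X\in M_\Gamma^\perp$ and $[A,X]=0$. Put $1/f_\pm=c_\pm^*(z-A_\pm)^{-1}c_\pm$. Counting poles shows that the zeros of $f_\pm$ are simple and form the whole spectrum of $A_\pm$. From the row $c_\pm$ we see that $X_\pm$ acts on the eigenvector with eigenvalue $\lambda$ as $\pm\omega(\lambda)$, with $\omega$ given below. Choose a basis vector $u$ of the sector of $c_-$, and write $u^*(z-A_-)^{-1}c_-=\eta/f_-$. With $\varphi=z^4-3z^2+1$ we have:
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|c|c|c|c|c}
&\omega&\rho&\delta=f_+-\rho f_-&u&\eta\\ \hline
\Gamma_6&\dfrac1{z^2-1}&\dfrac14&\dfrac{3z}4&x&\dfrac{2z}{z^2-1}\\
\Gamma_4&\dfrac{-1}{z^2-1}&\dfrac14&\dfrac{3(z^2-1)}{4z}&s&\dfrac1z\\
\Gamma_7&\dfrac{2z}{\varphi}&z^2&-\dfrac{\varphi}{z}&c_-&1
\end{array}
\]
No zero of $\delta$ is a zero of $f_+$, and the eigenvalues of $A_0$ are poles of $f_\pm$. So $A$ has simple spectrum.

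The matrices $c_+a^*+ac_+^*$ with $a\in\C c_-+\C u$ lie in $K$, and $q$ is a Hermitian form in $a$. Let $w_k=|v_k^*c_\pm|^2$. By \eqref{eqHess}, the value of this form on the pair $(c_-,u)$ is
\[
\sum_{f_+(\lambda_k)=0}w_k\frac{\omega\eta}{f_-}(\lambda_k)-\sum_{f_-(\lambda_l)=0}w_l\frac{\omega\eta}{f_+}(\lambda_l)
=-\sum_kw_k\frac{\rho\,\omega\eta}{\delta}(\lambda_k)-\sum_lw_l\frac{\omega\eta}{\delta}(\lambda_l).
\]
In each row of the table, $\omega\eta/\delta$ is a constant times a square. So this value is real and nonzero.

For $\Gamma_4$ and $\Gamma_7$ the matrix $A$ is real, and $q\neq0$ for some imaginary $a$. Thus Lemma~\ref{lemSing}(2) applies. For $\Gamma_6$, the form $q$ is definite on a complex line, and it remains to check that $r=1$. A polynomial in $A_\pm$ is determined by its first column. So any matrix in $M_\Gamma^\perp$ commuting with $A$ has blocks $y_\pm X_\pm$ with $y_\pm\in\R$. Its third block is minus the sum of their restrictions to $L$. This block commutes with $A_0$ only if $y_+=y_-$. Hence $r=1$, and Lemma~\ref{lemSing}(1) applies.
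\end{proof}

\begin{proof}[Proof of Theorem \ref{thmClaw}]
By Roberts' theorem \cite{Ro} (see also \cite{AS}), a claw-free graph not isomorphic to any $\Gamma_h$ contains an induced cycle of length at least $4$, an induced net, or an induced $3$-sun. By Example~\ref{exStair} and Lemma~\ref{lemInduced}, it suffices to treat the last two graphs.

The sun consists of a triangle $a_1a_2a_3$ and vertices $b_i$ adjacent to $a_j$ for $j\neq i$. Let $W$ be a real symmetric $3\times3$ matrix with zero diagonal, distinct nonzero eigenvalues $\mu_j$, and real unit eigenvectors $w_j$. Put $A=\left(\begin{smallmatrix}0&W\\W&0\end{smallmatrix}\right)$ and $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The spectrum $\{\pm\mu_j\}$ is simple because $\Tr W=0$. For $B=\sqrt{-1}\,(w_1w_2^t-w_2w_1^t)\oplus0$ we get $q(B)=1/(\mu_1+\mu_2)\neq0$. Now apply Lemma~\ref{lemSing}(2).

The net is a triangle with a leaf at each vertex. In the Fourier basis let $A=A_0\oplus A_1\oplus A_2$, where $A_j=\left(\begin{smallmatrix}\gamma_j&1\\1&0\end{smallmatrix}\right)$ and $(\gamma_j)=(0,1,-1)$. The spectrum is simple. The matrices in $M_\Gamma^\perp$ commuting with $A$ are the sums $\bigoplus y_jA_j^{-1}$ with $\sum y_j=\sum y_j\gamma_j=0$. So $r=1$, and we take $(y_j)=(2,-1,-1)$.

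Consider two complex lines in $K$. The first couples the triangle vectors of the sectors $0$ and $1$. The second consists of the traceless diagonal matrices on the leaves, and couples the leaf vectors of all sectors cyclically. On their sum $q$ is a Hermitian form. At an eigenvalue $\lambda$ of $A_j$ we have $((\lambda-A_l)^{-1})_{12}=1/((\gamma_j-\gamma_l)\lambda)$. So the mixed coefficient of $q$ is
\[
\frac{y_0(A_0^{-2})_{12}-y_1(A_1^{-2})_{12}}{\gamma_0-\gamma_1}=1.
\]
Hence $q$ is definite on some complex line, and Lemma~\ref{lemSing}(1) applies.
\end{proof}

\section{The diagram $\widetilde E_8$}

The following statement completes the proof of Theorem~\ref{thmMain}.

\begin{prop}
The graph $\Gamma_8$ is not smooth.
\end{prop}

We construct a real critical pair by prescribing $F$ and the $\Omega_L$, and then reversing the derivation of \eqref{eqSum}. Fix a basis $e,e',k$ of $\R^3$, and put $p=z(e-k)+e'$. Covectors and bilinear forms are written in the frame $(p,e,k)$, which is a basis for every $z$. Orders of growth at infinity refer to the constant basis. Let
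\begin{gather*}
m=(z+2)(z-3),\qquad \phi=(z+1)(z-2)(9-z),\qquad \Sigma=3z^2-2m=z^2+2z+12,\\
\chi=\frac{\phi}{3z},\qquad H=\frac1{6z}-\frac1{54}\Bigl(\frac1{z+1}+\frac1{z-2}+\frac1{z-9}\Bigr),\qquad Y=\frac\chi m+mH,\\
\Delta=\Sigma Y-\frac{z\phi}m=\Sigma mH-2\chi,\qquad N=mY^2-\frac{2z\phi Y}m+\frac{2\phi^2}{3m^2}.
\end{gather*}
The function $Y$ has no pole at $0$. Define the symmetric form
\begin{equation}\label{eqF}
F=\begin{pmatrix}
6mY-6z\phi/m&6zY-4\phi/m&\phi/m\\
6zY-4\phi/m&(9z^2-2m)Y/m-3z\phi/m^2&Y\\
\phi/m&Y&N/\Delta
\end{pmatrix}.
\end{equation}
Introduce the covectors
\[
\alpha=(6z,2,-1),\quad \beta=(m,z,0),\quad \gamma=(0,\Sigma,m),\quad \pi=(1,0,0),\quad \kappa=(0,0,1).
\]
Substituting the definition of $Y$ gives
\begin{equation}\label{eqSquares}
F=-\frac\chi{2m}\alpha^2+6\chi\,\pi^2+6H\beta^2+\frac H\Sigma\gamma^2+g\,\kappa^2,\qquad
g=-\frac{3z^2(9z^2-8m)H\chi}{2\Sigma\Delta}.
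\end{equation}
Below, $\sigma$ denotes a root of $m$ and $\nu$ a root of $\phi$.

\begin{proof}
\emph{Step 1: the matrix $A$.} The product $\phi\Delta$ is a polynomial of degree $6$. Its signs at $-\infty,-2,-1,2,3,9,+\infty$ are $-,+,-,+,-,+,-$. So it has one simple root $\tau$ in each of the six intervals. By \eqref{eqF}, the poles of $F$ lie among the points $\sigma,\nu,\tau$. By \eqref{eqSquares} they are simple, with the following residues.
\begin{itemize}
\item At $\sigma$ the residue is a negative multiple of $\alpha^2$, because $\chi(\sigma)/m'(\sigma)>0$.
\item At $\nu$ it is $-(6\beta^2+\gamma^2/\Sigma)/54$.
\item At $\tau$ it is a negative multiple of $\kappa^2$. Indeed, $9z^2-8m=z^2+8z+48>0$, and $H=2\chi/(\Sigma m)$ at $\tau$. So the residue of $g$ has the sign of $-\phi/(m\,(\phi\Delta)')$, which is negative at every $\tau$.
\end{itemize}
The values of $\alpha,\beta,\gamma,\pi,\kappa$ on $e'$ are $3z$, $-(z+6)$, $-3z(z+6)$, $1$, $z$. At infinity $H\sim1/(9z)$ and $z^2g=-\frac32\chi\,(1-z^{-1}+O(z^{-2}))$. Hence, in the basis $e,e',k$,
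\[
F=zM+O(1),\qquad M=\frac19\begin{pmatrix}7&0&1\\0&24&-3\\1&-3&1\end{pmatrix}>0.
\]
Identify $\R^3$ with $\R^C$ by an $M$-orthonormal basis. Then
\[
F=z-A_{CC}-G_1-G_2-G_S,\qquad G_L=b_L(z-A_L)^{-1}b_L^t.
\]
Here $A_L$ is diagonal, and the columns of $b_L$ are nonzero multiples of the following covectors:
\begin{itemize}
\item for $S$, the covectors $\alpha(\sigma)$ at the two eigenvalues $\sigma$;
\item for $L_2$, the covectors $\beta(\nu)$ at the three eigenvalues $\nu$;
\item for $L_1$, the covectors $\gamma(\nu)$ and $\kappa(\tau)$ at the nine eigenvalues $\nu,\tau$.
\end{itemize}
This defines a real symmetric matrix $A$ of size $17$.

Let $\Hc_L$ be the space of row functions $y^tR_Lb_L^t$. It consists of the rational covectors vanishing at infinity whose poles are simple, lie at the eigenvalues of $A_L$, and have residues proportional to the listed covectors. The function determines $y$.

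Filter $\R^L$ by the subspaces $\{y: y^tR_Lb_L^t=O(z^{-j-1})\}$, $j\geqslant0$. These are the orthogonal complements of the Krylov spaces of $b_L^t$. In an adapted orthonormal basis, $A_L$ is block tridiagonal and $b_L$ is supported on the first level. So $A$ has the pattern of a spider. The leg $S$ is one block of size $2$. The leg $L_2$ has levels $(2,1)$, since $b_2$ has rank $2$. The levels of $L_1$ are found in Step 3.

\emph{Step 2: the operators $\Omega_L$.} Put $v=e-(mY/\phi)p$ and $\omega=6\beta/\phi$. Define $\Omega_S=0$ and
\[
\Omega_1p=0,\qquad \Omega_1e=\frac p\phi,\qquad \Omega_1k=-\frac v\Delta,\qquad \Omega_2=k\otimes\omega.
\]
Both operators are $O(z^{-2})$. For $\Omega_1$ this follows from $mY/\Delta=1+O(z^{-1})$ and $\Omega_1e'=-z\Omega_1(e-k)$.

The rows of $\Omega_2$ lie in $\Hc_2$, and $\Hc_2\Omega_2=0$. Let $\rho$ be a constant covector or an element of $\Hc_1$. Then $\rho(p)$ has no finite poles, and $\rho\Omega_1=(0,\rho(p)/\phi,-\rho(v)/\Delta)$. At $\tau$ this has at most a simple pole along $\kappa$. At $\nu$ it has at most a simple pole along $\gamma$, because $\Delta$ has a pole there and $mY/\Delta=m/\Sigma$. There are no other poles. So the rows of $\Omega_1$ lie in $\Hc_1$, and $\Hc_1\Omega_1\subset\Hc_1$.

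We can therefore define constant matrices $\xi_L,U_L$ by
\[
\Omega_L=\xi_L^tR_Lb_L^t,\qquad U_L^tR_Lb_L^t=R_Lb_L^t\Omega_L.
\]
Since $\Omega_L=O(z^{-2})$, the matrix $\xi_L$ vanishes on the first level, and $U_L$ raises the level by at least $2$. The second equation is the third identity of \eqref{eqU}. Multiplying that identity by $z-A_L$ on the right gives $bU+bR[A_L,U]=bR\xi b$, so the first two identities hold as well.

From \eqref{eqF} one computes
\begin{equation}\label{eqFv}
Fv=-N\omega-\frac\Delta m\,(0,1,0).
\end{equation}
Evaluating on $p,e,k$ then gives
\begin{equation}\label{eqW}
\Omega_2^tF-F\Omega_1=W,\qquad W=\frac1m\begin{pmatrix}6m&6z&0\\6z&4&-1\\0&-1&0\end{pmatrix}.
\end{equation}
The form $W$ vanishes at infinity: its values on $(e',e)$, $(e',k)$, $(e',e')$ are $z/m$, $z/m$, $-6(z+6)/m$. Let $P$ be the sum of the principal parts of $\Omega_2^tF$ at the points $\sigma$. Its residue at $\sigma$ is $(0,1,0)^t\alpha/m'$. Comparing residues, we get $W=P+P^t$.

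\emph{Step 3: the matrix $X$.} Put
\[
T_{2S}=P,\qquad T_{1S}=-P,\qquad T_{21}=\Omega_2^tF-P,\qquad T_{L'L}=T_{LL'}^t.
\]
By \eqref{eqW}, $\sum_{L'\neq L}T_{LL'}=\Omega_L^tF$ for each $L$. The functions $Q_{LL'}:=T_{LL'}+G_L\Omega_{L'}$ are
\begin{gather*}
Q_{2S}=-Q_{1S}=P,\qquad Q_{S2}=G_S\Omega_2+P^t,\qquad Q_{S1}=G_S\Omega_1-P^t,\\
Q_{12}=(z-A_{CC})\Omega_2-Q_{S2},\qquad Q_{21}=(z-A_{CC}-G_1)\Omega_1-Q_{S1}.
\end{gather*}
In $Q_{S2}$ and $Q_{S1}$ the poles at $\sigma$ cancel, by the definition of $P$ and by \eqref{eqW}. Hence the rows of each $Q_{LL'}$ lie in $\Hc_{L'}$.

For $L\neq L'$ we apply the classical Bezoutian construction to
\[
D(z,w)=Q_{L'L}(z)^t-Q_{LL'}(w)-\Omega_L(z)^tG_{L'}(w)+G_L(z)\Omega_{L'}(w).
\]
This function vanishes for $z=w$, because $T_{L'L}^t=T_{LL'}$. So the transposed columns of $D/(w-z)$, as functions of $z$, lie in $\Hc_L$, and its rows, as functions of $w$, lie in $\Hc_{L'}$. Thus
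\[
\frac{D(z,w)}{w-z}=b_LR_L(z)\,X_{LL'}\,R_{L'}(w)b_{L'}^t
\]
for a unique constant matrix $X_{LL'}$, and $X_{L'L}=X_{LL'}^t$. Letting $z\to\infty$ gives $Q_{LL'}=b_LX_{LL'}R_{L'}b_{L'}^t$, as in \eqref{eqT}. Now insert the identity
\[
(w-z)R_LX_{LL'}R_{L'}=R_LX_{LL'}-X_{LL'}R_{L'}+R_L(X_{LL'}A_{L'}-A_LX_{LL'})R_{L'},
\]
where $R_L=R_L(z)$ and $R_{L'}=R_{L'}(w)$. It yields
\[
X_{LL'}A_{L'}-A_LX_{LL'}=b_L^t\xi_{L'}^t-\xi_Lb_{L'}.
\]

Set $X_{CC}=0$, $X_{LC}=\xi_L$ and $X_{LL}=U_L+U_L^t$. The resulting symmetric matrix $X\neq0$ vanishes on the pattern of $A$. By the last equation and \eqref{eqU}, $[A,X]_{LL'}=0$ for all $L,L'$. Also $[A,X]_{CC}=0$, since $b_L\xi_L=0$. The identity $\sum_{L'\neq L}T_{LL'}=\Omega_L^tF$ says that $\psi_L^t[A,X]\Psi=0$, that is, $b_LR_L[A,X]_{LC}=0$. Hence $[A,X]=0$.

Finally, $b_1$ has rank $3$, and $\Omega_1^2k=-p/(\phi\Delta)\neq0$. By Lemma~\ref{lemRank}, the leg $L_1$ dominates $(3,2,2,1,1)$. It has nine vertices, so these are its levels, and the pattern is $\Gamma_8$.

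\emph{Step 4: the spectrum is simple.} The listed covectors at any one pole are linearly independent. So an eigenvector $x$ of $A$ with eigenvalue $\lambda$ is determined by $x_C$.

Suppose $\lambda$ is a pole of $F$. Then $x_C$ lies in the common kernel of the covectors at $\lambda$, and in the radical of the restriction of $F$ to this kernel, evaluated at $\lambda$.
\begin{itemize}
\item At $\nu$ the kernel is a line, so the multiplicity is at most $1$.
\item At $\sigma$, by \eqref{eqSquares}, the restricted form is the restriction of $\diag(6\chi,9z^2H,\frac94z^2H)$. It is definite, since $H(\sigma)$ and $\chi(\sigma)$ have the same sign. So $\sigma$ is not an eigenvalue.
\item At $\tau$ the kernel is spanned by $p,e$. By \eqref{eqFv} the restricted form has determinant $12N\Sigma/m$. This is nonzero, because $N/\Delta$ has a pole at $\tau$. So $\tau$ is not an eigenvalue.
\end{itemize}
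If $\lambda$ is not a pole, then $F(\lambda)x_C=0$. At such a point $F(k,p)\neq0$ and $F(k,v)=0$, while $Fv\neq0$ by \eqref{eqFv}. Hence $F(\lambda)$ has rank at least $2$, and $\lambda$ is simple.

\emph{Step 5: the form $q$.} Let $B=\sqrt{-1}\,J$, where $J$ is the constant real skew form on $\R^C$ with kernel $\R k$ and $J(p,e)=1$. We compute determinants in the frame $(p,v,k)$, and put $\mathcal D=\det F$. Then
\[
\det(F-tB)=\mathcal D-t^2N/\Delta.
\]
The characteristic polynomial of $A+tB$ is a constant multiple of this function times $m\,\phi^2(\phi\Delta)$. Its coefficient of $t^2$ vanishes at the points $\nu$. So eigenvalues at these points do not move.

Let $\lambda$ be any other eigenvalue. It moves by $t^2N/(\Delta\mathcal D')+O(t^4)$. Let $x$ be its real unit eigenvector, with $Xx=cx$ and $x_C=x_1p+x_2v+x_3k$. The residue of $F^{-1}$ at $\lambda$ is $x_C\otimes x_C$, so
\[
x_2x_3=F(p,v)F(p,k)/\mathcal D'=-6N/\mathcal D'.
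\]
The $C$-component of $Xx=cx$ reads $(\Omega_1+\Omega_2)x_C=cx_C$, and its $v$-coordinate is $cx_2=-x_3/\Delta$. Therefore the contribution of $\lambda$ to $q(B)$ is
\[
\frac{cN}{\Delta\mathcal D'}=\frac{x_3^2}{6\Delta^2}.
\]
Here $x_3\neq0$. Otherwise $F(k,x_C)=0$ would give $x_1=0$, and then $Fv=0$. Thus $q(B)>0$. The matrix $A$ is real and $B$ is purely imaginary, so $\Gamma_8$ is not smooth by Lemma~\ref{lemSing}(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ay} A.~Ayzenberg, \emph{Space of isospectral periodic tridiagonal matrices}, arXiv:1803.11433.

\bibitem{AB1} A.~Ayzenberg, V.~Buchstaber, \emph{Manifolds of isospectral matrices and Hessenberg varieties}, arXiv:1803.01132.

\bibitem{AB2} A.~Ayzenberg, V.~Buchstaber, \emph{Manifolds of isospectral arrow matrices}, arXiv:1803.10449.

\bibitem{AS} A.~Ayzenberg, K.~Sorokin, \emph{Topological approach to diagonalization algorithms}, arXiv:2204.06111.

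\bibitem{BFH} W.~Barrett, S.~Fallat, H.~T.~Hall, L.~Hogben, J.~C.-H.~Lin, B.~L.~Shader, \emph{Generalizations of the Strong Arnold Property and the minimum number of distinct eigenvalues of a graph}, arXiv:1511.06705.

\bibitem{dMP} F.~De Mari, M.~Pedroni, \emph{Toda flows and real Hessenberg manifolds}, J. Geom. Anal. 9 (1999), 607--625.

\bibitem{Fr} S.~Friedland, \emph{Matrices with prescribed off-diagonal elements}, Israel J. Math. 11 (1972), 184--189.

\bibitem{LOS} J.~C.-H.~Lin, P.~Oblak, H.~\v Smigoc, \emph{The strong spectral property for graphs}, arXiv:1906.08690.

\bibitem{Mo} J.~Moser, \emph{Finitely many mass points on the line under the influence of an exponential potential --- an integrable system}, Lecture Notes in Phys. 38, Springer, 1975, 467--497.

\bibitem{Ro} F.~S.~Roberts, \emph{Indifference graphs}, in: Proof Techniques in Graph Theory, Academic Press, 1969, 139--146.

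\bibitem{To} C.~Tomei, \emph{The topology of isospectral manifolds of tridiagonal matrices}, Duke Math. J. 51 (1984), 981--996.

\end{thebibliography}

\end{document}
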